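\documentclass[12pt,prd,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Unbounded acceleration of free particles by an ergosphere from finite initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collisions in an ergosphere are known to give an unbounded centre of mass energy if one particle is supplied with an unbounded negative angular momentum. We show that a stationary gravitational field can supply the required momentum by itself. Every rotating axially symmetric metric with a compact ergoregion away from horizons admits an arbitrarily small stationary perturbation in which free particles of any mass and any fixed Killing energy acquire an exponentially growing negative angular momentum. For a regular compact ergoregion of nonzero Euler characteristic, exponential acceleration occurs with no perturbation or axial symmetry. In the horizonless case, two particles of bounded energy sent from infinity, and one decay, suffice for an arbitrarily energetic collision. The effect requires trapped light rays of zero energy, so it is absent outside a Kerr black hole.
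\end{abstract}

\maketitle

\section{Introduction}

Much of the work on high energy collisions in strong gravity goes back to Ba\~{n}ados, Silk and West (BSW) \cite{ban}, who found that the centre of mass energy $E_{c.m.}$ can diverge near an extremal horizon. Grib and Pavlov \cite{gp} found a mechanism that operates away from the horizon: in the Kerr ergosphere, $E_{c.m.}^{2}\sim |L|$ when one particle has angular momentum $L\rightarrow -\infty$ at fixed Killing energy $E$. Zaslavskii \cite{z} extended this to all rotating axially symmetric metrics. In these results the large $|L|$ is an input. It cannot be produced in a preceding collision of particles with bounded parameters \cite{z2}. Known schemes of repeated amplification rely on a supply of new particles \cite{sch} or on chains of decays with reflecting walls \cite{vic}. For Kerr black holes with $a\leq M/\sqrt{2}$, it was shown recently that no finite network of collisions of particles from infinity even returns a net energy gain \cite{chen}. Without a horizon, an axially symmetric ergosurface consists of tori and confines particles of negative energy \cite{huang}. Still, their momentum remains bounded, since $L$ is conserved.

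Our aim is to obtain unbounded $E_{c.m.}$ without this input, in a fixed metric and along a single geodesic. Let $K$ be the locally measured energy of a particle. We call a geodesic \emph{accelerated} if for $t\geq 0$ it stays in a compact region of space, where the metric is smooth and the lapse positive, and
\begin{equation}
C_{1}e^{\kappa t}\leq K(t)\leq C_{2}e^{\kappa t},\qquad \kappa ,C_{1},C_{2}>0.  \label{acc}
\end{equation}
We call a stationary metric an \emph{accelerator} if it has such geodesics for every mass $m\geq 0$ and every real $E$. An \emph{arbitrarily small} perturbation is stationary, is supported in a fixed compact region of space, and is as small as desired together with any prescribed number of derivatives. We prove the following.

(A) If a compact component of the region $g_{00}\geq 0$ has $dg_{00}\neq 0$ on its boundary and nonzero Euler characteristic, the metric is an accelerator (Sec.~V).

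(B) The axially symmetric metrics of \cite{z} are never accelerators. But if their ergoregion has a compact part separated from horizons, an arbitrarily small perturbation turns them into accelerators with $L\rightarrow -\infty$. This property survives all further sufficiently small perturbations. The initial data of a particle need at most one fine-tuning condition, and none if a certain periodic orbit is not hyperbolic. In the horizonless asymptotically flat case, such perturbations exist if and only if $g_{00}\geq 0$ somewhere (Sec.~VI).

(C) In the latter case, arbitrarily large $E_{c.m.}$ can be obtained in one fixed perturbed metric from two particles that come from infinity with bounded energies (Sec.~VII).

Several ingredients have predecessors. Geodesic Killing orbits on ergosurfaces were considered by H\'{a}j\'{\i}\v{c}ek \cite{haj}. Rays of zero energy and their limit cycles in $2+1$ dimensions were studied in \cite{esk}, and points of infinite blueshift are known for warp bubbles \cite{warp}. Statement (A) shows that topology forces such a point to exist. The mechanism of (B) is a relative of the blueshift on closed null geodesics \cite{haw} and of internal wave attractors in fluids \cite{maas}. We find the attractor by Melnikov's method \cite{gh}. To our knowledge, (A)--(C) are new.

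Throughout, particles are test particles and $G=c=1$. As in \cite{z}, no field equations are imposed.

\section{Metric and equations of motion}

We write a stationary metric as
\begin{equation}
ds^{2}=-N^{2}dt^{2}+h_{ij}(dx^{i}-w^{i}dt)(dx^{j}-w^{j}dt),\qquad g_{00}=|w|^{2}-N^{2}.  \label{m}
\end{equation}
The coefficients are smooth and independent of $t$, and we work where $N>0$. Spatial indices, norms and the derivative $D_{i}$ refer to $h$. The metrics of \cite{z} have the special form
\begin{equation}
ds^{2}=-N^{2}dt^{2}+g(d\phi -\omega dt)^{2}+q_{ab}dy^{a}dy^{b},  \label{ax}
\end{equation}
with coefficients depending only on the meridional coordinates $y=(r,\theta )$.

Geodesics parametrized by $t$ obey Hamilton's equations with
\begin{equation}
H=NK+w^{i}p_{i}=E,\qquad K=\sqrt{m^{2}+|p|^{2}}.  \label{H}
\end{equation}
For (\ref{ax}), $L=p_{\phi }$ is conserved and
\begin{equation}
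K=\frac{E-\omega L}{N}.  \label{K}
\end{equation}
Hence no geodesic of (\ref{ax}) is accelerated.

To study large $K$ we use the local velocity $V_{i}=p_{i}/K$ (cf. \cite{vgn}) and $s=1/K$. With a dot denoting $d/dt$, Hamilton's equations give $\dot{p}_{i}=-Kf_{i}$ and $\dot{K}=\Gamma K$, where
\begin{equation}
f_{i}=\partial _{i}N+\frac{N}{2}V_{j}V_{k}\partial _{i}h^{jk}+V_{j}\partial _{i}w^{j},\qquad \Gamma =-V^{i}\partial _{i}N-V^{i}V^{j}D_{i}w_{j}.
\end{equation}
Therefore,
\begin{equation}
\dot{x}^{i}=NV^{i}+w^{i},\qquad \dot{V}_{i}=-f_{i}-\Gamma V_{i},\qquad \dot{s}=-\Gamma s.  \label{sys}
\end{equation}
The first two equations form a closed system. The mass and energy enter only through the constraints
\begin{equation}
|V|^{2}=1-m^{2}s^{2},\qquad N+w^{i}V_{i}=Es.  \label{con}
\end{equation}
The system (\ref{sys}) is smooth and preserves (\ref{con}) for all real $s$. In particular, infinite energy corresponds to the regular value $s=0$ of a coordinate.

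\section{Ergosphere and rays of zero energy}

Let $S$ be the energy shell (\ref{con}) and $Z$ its subset $s=0$. The set $Z$ does not depend on $m$ or $E$. Its orbits are the null geodesics with $E=0$, taken up to scale. We call them \emph{rays}. By (\ref{con}), they exist only where $|w|\geq N$, that is, where $g_{00}\geq 0$.

On $Z$, the differentials of the left sides of (\ref{con}) with respect to $V$ are independent unless $w=-NV$. This can happen only on the ergosurface, and there
\begin{equation}
\dot{x}=0,\qquad f_{i}=\partial _{i}(N-|w|),\qquad \Gamma =-V^{i}f_{i}.  \label{bd}
\end{equation}
The differentials with respect to $(x,V)$ are then still independent if $f\neq 0$. So, apart from rest points with $\Gamma =0$, every point of $Z$ has a neighbourhood in which $S$ is a smooth five-dimensional manifold with $s$ as one of its coordinates.

\subsection{Regions without trapped rays}

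Let $Q$ be a compact region in which no ray stays for all $t\geq 0$. Then there is a constant $C$ such that every geodesic that stays in $Q$ during $[0,t]$ satisfies
\begin{equation}
K(t)\leq C\max \{K(0),\,m+|E|\}.  \label{nogo}
\end{equation}
The same $C$ serves for all stationary metrics sufficiently $C^{1}$-close to the given one.

Indeed, there are $T,\varepsilon _{0}>0$ such that, in all sufficiently close metrics, a particle with $(m+|E|)s\leq \varepsilon _{0}$ leaves $Q$ within the time $T$. Otherwise we could take counterexamples with $T\rightarrow \infty$, $\varepsilon _{0}\rightarrow 0$ and metrics tending to the given one. A subsequence of their initial values $(x,V)$ would converge to a point of $Z$ whose orbit never leaves $Q$. Now let $\Gamma _{0}$ bound $|\Gamma |$ for $x\in Q$, $|V|\leq 1$. If $t\leq T$, then $K(t)\leq e^{\Gamma _{0}T}K(0)$. If $t>T$, then $K(t-T)<(m+|E|)/\varepsilon _{0}$ and $K(t)\leq e^{\Gamma _{0}T}K(t-T)$. This proves (\ref{nogo}).

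\subsection{Blueshifted rays}

Suppose now that $Z$ contains a rest point or a periodic orbit $\mathcal{O}$ on which the time average $\kappa$ of $\Gamma$ is positive. Fix any $m$ and $E$. Let $\Phi$ be the flow on $S$ over one period $T$ (any $T>0$ for a rest point). At a point of $\mathcal{O}$, the last equation in (\ref{sys}) gives
\begin{equation}
ds\circ D\Phi =e^{-\kappa T}ds.  \label{ds}
\end{equation}
So $e^{-\kappa T}<1$ is an eigenvalue of $D\Phi$. The form $ds$ vanishes on all other generalized eigenspaces, and hence does not vanish on this one.

We use the stable manifold theorem \cite{hps}. Through a fixed point of a smooth local diffeomorphism there passes a manifold whose points converge to it exponentially. It is tangent to the sum of the generalized eigenspaces with eigenvalues inside the unit circle. Other eigenvalues are allowed to lie on the circle.

Since $ds\neq 0$ on this manifold, it contains points with $s>0$. These are ordinary particles with finite momentum. Along their trajectories $\Gamma$ approaches its value on $\mathcal{O}$ exponentially, so
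\begin{equation}
\ln \frac{K(t)}{K(0)}=\int_{0}^{t}\Gamma \,dt=\kappa t+O(1).
\end{equation}
Thus \emph{a rest point or periodic orbit in $Z$ with $\kappa >0$ makes the metric an accelerator}. If $\mathcal{O}$ is linearly attracting within $Z$, then by (\ref{ds}) it is attracting in $S$. In that case the accelerated geodesics fill an open subset of every shell.

\section{Energy of collision}

For two particles meeting at a point,
\begin{equation}
E_{c.m.}^{2}=m_{1}^{2}+m_{2}^{2}+2K_{1}K_{2}(1-V_{1}\cdot V_{2}).
\end{equation}
Since $2(1-|V_{1}|)\geq 1-|V_{1}|^{2}=m_{1}^{2}/K_{1}^{2}$, we have
\begin{equation}
\frac{m_{1}^{2}}{K_{1}}K_{2}\leq E_{c.m.}^{2}-m_{1}^{2}-m_{2}^{2}\leq 4K_{1}K_{2}.  \label{cm}
\end{equation}
Let particle 1 have a fixed mass $m_{1}>0$ and bounded $K_{1}$. Together with (\ref{K}), eq. (\ref{cm}) reproduces the law $E_{c.m.}^{2}\sim |L_{2}|$ of \cite{gp,z}. If particle 2 is accelerated and the collision occurs at time $t$, it gives instead
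\begin{equation}
E_{c.m.}\sim e^{\kappa t/2},  \label{exp}
\end{equation}
up to factors bounded above and below, for any direction of particle 1.

Since $d\tau =mN\,dt/K$, an accelerated massive particle reaches $K=\infty$ in finite proper time. Every accelerator is therefore timelike geodesically incomplete, although all scalar curvature invariants stay bounded along the trajectory.

\section{Ergoregions of nonzero Euler characteristic}

Let $\mathcal{E}$ be a compact component of the region $g_{00}\geq 0$, with $dg_{00}\neq 0$ on its boundary. Let $\nu$ be the outward unit normal. The field $w$ has no zeros in $\mathcal{E}$, because $|w|\geq N>0$ there.

Suppose that $w$ is nowhere on the boundary a positive multiple of $\nu$. Then $\alpha \nu -(1-\alpha )w\neq 0$ for $0\leq \alpha \leq 1$, both on the boundary and in a thin collar of it. Let $\alpha$ rise from 0 to 1 across the collar. We obtain a vector field on $\mathcal{E}$ that has no zeros and points outwards. By the Poincar\'{e}--Hopf theorem, $\chi (\mathcal{E})=0$.

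Consequently, if $\chi (\mathcal{E})\neq 0$, there is a boundary point with $w=N\nu$. There $\partial _{i}(N-|w|)=\kappa \nu _{i}$, and $\kappa >0$ because $N-|w|$ is negative inside $\mathcal{E}$. Take $V=-\nu$. Eq. (\ref{bd}) gives
\begin{equation}
\dot{x}=0,\qquad f=-\kappa V,\qquad \Gamma =\kappa ,\qquad \dot{V}=0.
\end{equation}
This is a rest point in $Z$ with $\kappa >0$, and Sec.~III~B proves (A). In particular, every regular ergoregion with the topology of a ball accelerates particles.

\section{Generation of large negative angular momentum}

In axial symmetry a regular compact ergoregion has $\chi =0$, and a periodic ray has to replace the rest point. We find a ray whose meridional motion is periodic, make it close in space, and then give it a blueshift.

\subsection{Meridional motion}

For (\ref{ax}), $w$ vanishes on the axis and wherever $\omega =0$. So each component of the ergoregion avoids the axis, and we may take $\omega >0$ on it. Let $H_{0}=N|p|+\omega L$ be the Hamiltonian for $m=0$. On rays $L<0$, and near them $H_{0}$ is a positive multiple of
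\begin{equation}
F=\frac{q^{ab}p_{a}p_{b}-UL^{2}}{2|L|},\qquad U=\frac{\omega ^{2}}{N^{2}}-\frac{1}{g}=\frac{g_{00}}{gN^{2}}.  \label{F}
\end{equation}
On $F=0$ the factor equals $N^{2}/\omega$. With $d\sigma =N^{2}dt/\omega$ and $v=dy/d\sigma$, the rays obey
\begin{equation}
\nabla _{v}v=\frac{1}{2}\nabla U,\qquad |v|^{2}=U,\qquad \frac{d\phi }{d\sigma }=U,  \label{red}
\end{equation}
where $\nabla$ refers to $q$. The meridional motion is that of a Newtonian particle of zero energy in the potential $-U/2$.

We need the theorem on brake orbits \cite{brake}. Let $D$ be a compact connected Riemannian manifold with nonempty boundary. Let $U>0$ inside $D$, and $U=0$, $dU\neq 0$ on the boundary. Then the first two equations in (\ref{red}) have a nonconstant periodic solution in $D$.

The precise hypothesis of (B) is that there is a compact axially symmetric region $Q$, with $N>0$ throughout, such that $g_{00}<0$ on its nonempty boundary and $g_{00}\geq 0$ somewhere inside. Multiply $N$ by $1-\varepsilon _{1}$ on $Q$, with a smooth cutoff outside. By Sard's theorem we can choose an arbitrarily small $\varepsilon _{1}>0$ for which $1-\varepsilon _{1}$ is a regular value of $|w|/N$ and exceeds its values on $\partial Q$. The ergoregion in $Q$ is then compact and nonempty, with a regular boundary. The theorem provides a periodic meridional orbit $c$.

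From now on we use only the existence of $c$. The construction therefore applies to \emph{any} metric (\ref{ax}), with or without a horizon, for which (\ref{red}) has a nonconstant periodic meridional orbit.

\subsection{Tuning to resonance}

In one circuit of $c$ the azimuth advances by
\begin{equation}
\ell =\oint U\,d\sigma >0.
\end{equation}
Let $A\in SL(2,\mathbb{R})$ be the linearized return map of the meridional motion at $F=0$, $L=-1$. The orbit is called hyperbolic if $|\mathrm{tr}A|>2$.

Replace $q$ by $\beta ^{2}q$ near $c$, with a constant $\beta$. This multiplies $\sigma$ and $p_{a}$ by $\beta$ and leaves the meridional paths unchanged. So $\mathrm{tr}A$ is unchanged, while $\ell$ is multiplied by $\beta$. With $\beta$ arbitrarily close to 1 we can arrange that
\begin{equation}
\ell =2\pi j/k  \label{res}
\end{equation}
for coprime positive integers $j,k$. The rays over $c$ now close in space after $k$ circuits.

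If $c$ is not hyperbolic, we also arrange that $A^{k}$ has nonreal eigenvalues, by a standard positivity argument due to Krein. Where $U>0$, two branches of $c$ through one point either coincide or cross transversally, by uniqueness and reversibility of (\ref{red}). Hence some small disc there meets $c$ in a single arc. Let $z$ be the signed distance from this arc. Let $\psi \geq 0$ be supported in the disc and not identically zero on the arc. Change $N$ so that $U\rightarrow U-\eta \psi z^{2}$. This affects neither $c$ nor $\ell$. Variation of constants in the linearized equations gives
\begin{equation}
A(\eta )=A\left[ 1+\eta \mathcal{J}B+O(\eta ^{2})\right] ,\qquad \mathcal{J}=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where $B$ is the matrix of the quadratic form $\oint \psi \,(\delta z)^{2}d\sigma$ on transverse linearized solutions. A nonzero solution cannot have $\delta z=0$ on an interval, so $B$ is positive definite. In a suitable symplectic basis it is a multiple $B_{0}>0$ of the unit matrix, and
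\begin{equation}
\frac{d}{d\eta }\mathrm{tr}A(\eta )\Big|_{\eta =0}=B_{0}(A_{21}-A_{12}).
\end{equation}
If this vanishes, $A$ is symmetric with $\det A=1$ and $|\mathrm{tr}A|\leq 2$, so $A=\pm 1$. Then $\mathrm{tr}A(\eta )=\pm (2-B_{0}^{2}\eta ^{2})+O(\eta ^{3})$. In both cases, arbitrarily small values of $\eta$ produce a whole interval of traces inside $(-2,2)$. We choose one that differs from the finitely many numbers $2\cos (\pi n/k)$.

Thus the metric is still of the form (\ref{ax}), eq. (\ref{res}) holds, and $A^{k}$ either is hyperbolic or has nonreal eigenvalues. In particular, $A^{k}-1$ is invertible.

\subsection{Breaking the axial symmetry}

Add to the metric a stationary perturbation $\varepsilon b_{\mu \nu }$. Near a point of $c$ with $U>0$, choose coordinates $(y^{1},z)$ that are orthogonal on $c$, with $z=0$ on the chosen branch. On the cone $H_{0}=0$ take the section $y^{1}=0$. Its coordinates are $\phi$, $|L|$ and $\xi =(z,\zeta )$, where $\zeta =p_{z}/|L|$. Let $\gamma _{\phi }$ be the unperturbed closed ray that starts at $\xi =0$ with azimuth $\phi$.

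Follow the perturbed rays for $k$ circuits. Since $H_{0}$ is homogeneous of degree one in $p$, the return map has the form
\begin{equation}
\bar{\xi}=R(\xi )+O(\varepsilon ),\qquad \bar{\phi}=\phi +2\pi j+\Lambda (\xi )+O(\varepsilon ),\qquad \bar{L}=\lambda (\xi ,\phi ,\varepsilon )L.  \label{map}
\end{equation}
Here $R(0)=0$, $DR(0)=A^{k}$, $\Lambda (0)=0$, and $\lambda =1$ for $\varepsilon =0$. All terms are smooth in $(\xi ,\phi ,\varepsilon )$.

Homogeneity also implies that the flow preserves the form $p_{i}dx^{i}$, and that $p_{i}\dot{x}^{i}=H_{0}=0$. So the return map preserves this form too, even though the transit time varies. On the section it equals $|L|(\zeta \,dz-d\phi )$, whence
\begin{equation}
\lambda \,(\bar{\zeta}\,d\bar{z}-d\bar{\phi})=\zeta \,dz-d\phi .  \label{form}
\end{equation}
At $\varepsilon =0$ this reads $d\Lambda =\bar{\zeta}\,d\bar{z}-\zeta \,dz$, so $d\Lambda (0)=0$.

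Because $A^{k}-1$ is invertible, the equation $\bar{\xi}=\xi$ has a unique small solution $\xi _{\varepsilon }(\phi )$. It is $O(\varepsilon )$ together with its derivatives. On this curve $\Lambda =O(\varepsilon ^{2})$, and
\begin{equation}
\bar{\phi}=\phi +2\pi j+\varepsilon \Psi (\phi )+O(\varepsilon ^{2}),  \label{circ}
\end{equation}
where $\Psi =\partial \bar{\phi}/\partial \varepsilon$ at $\xi =0$, $\varepsilon =0$. Now restrict (\ref{form}) to the same curve. The terms $\zeta \,dz$ and $\bar{\zeta}\,d\bar{z}$ are $O(\varepsilon ^{2})$, so
\begin{equation}
\lambda =1-\varepsilon \Psi ^{\prime }(\phi )+O(\varepsilon ^{2}).  \label{lam}
\end{equation}

To find $\Psi$, let $\delta$ denote $\partial /\partial \varepsilon$ at $\varepsilon =0$, with $\delta H_{0}$ taken at fixed $(x,p)$. The linearized Hamilton equations and Euler's identity give
\begin{equation}
\frac{d}{dt}(p_{i}\delta x^{i})=-\partial _{i}H_{0}\,\delta x^{i}+\left( \partial _{i}H_{0}\,\delta x^{i}+\delta H_{0}\right) =\delta H_{0}.
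\end{equation}
Initially $\delta x=0$. At the end $p_{i}\delta x^{i}=L\Psi$, because $p_{z}=0$ on $c$ and a change of transit time does not contribute. Varying $g^{\mu \nu }p_{\mu }p_{\nu }=0$, we find $\delta H_{0}=-\frac{1}{2}p^{0}b_{\mu \nu }\dot{x}^{\mu }\dot{x}^{\nu }$, where $p^{0}=-\omega L/N^{2}$. Therefore,
\begin{equation}
\Psi (\phi )=\frac{1}{2}\oint_{\gamma _{\phi }}\frac{\omega }{N^{2}}\,b_{\mu \nu }\dot{x}^{\mu }\dot{x}^{\nu }\,dt.  \label{psi}
\end{equation}

Suppose that
\begin{equation}
\Psi (\phi _{\ast })=0,\qquad \Psi ^{\prime }(\phi _{\ast })<0.  \label{lock}
\end{equation}
By the implicit function theorem, for all small $\varepsilon >0$ the map (\ref{circ}) has a fixed point modulo $2\pi$ near $\phi _{\ast }$. It gives a periodic orbit $\mathcal{O}$ in $Z$. In each period the momentum on $\mathcal{O}$ is multiplied by $\lambda >1$. Hence
\begin{equation}
\kappa =\frac{\varepsilon |\Psi ^{\prime }(\phi _{\ast })|}{T}+O(\varepsilon ^{2})>0,\qquad T=k\oint_{c}\frac{\omega }{N^{2}}\,d\sigma .  \label{rate}
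\end{equation}

It remains to satisfy (\ref{lock}). Adding $2\beta _{1}q_{ab}$ to $b_{ab}$ near $c$, with a constant $\beta _{1}$, adds the constant $\beta _{1}k\ell$ to $\Psi$. A nonconstant periodic function has a negative derivative somewhere, and $\beta _{1}$ can be chosen to put a zero there. So \emph{any} perturbation with nonconstant $\Psi$ will do, after this small detuning.

Such perturbations exist. Let $x_{0}$ be the starting point of $\gamma _{0}$. The orbit $c$ passes through the meridional position of $x_{0}$ finitely many times per period, so only finitely many $\gamma _{\phi }$ contain $x_{0}$. Let $\gamma _{\phi _{1}}$ be any other one. Take for $b_{00}$ a nonnegative bump at $x_{0}$ whose support misses $\gamma _{\phi _{1}}$, and set the other components to zero. Then $\Psi (0)>0=\Psi (\phi _{1})$.

By Sec.~III~B, the perturbed metric is an accelerator. On $\mathcal{O}$ we have $V_{\phi }=-N/\omega +O(\varepsilon )<0$. Thus, on geodesics approaching $\mathcal{O}$,
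\begin{equation}
E=\mathrm{const},\qquad L=KV_{\phi }\sim -e^{\kappa t}.  \label{main}
\end{equation}
The limit assumed in \cite{gp,z} is now realized by the free motion of one particle.

\subsection{Stability and fine tuning}

At the fixed point, eq. (\ref{form}) shows that the linearized map in the variables $(\xi ,\phi )$ preserves the plane $\zeta \,dz-d\phi =0$. On the quotient by this plane it acts as $\lambda ^{-1}$. Take the exterior derivative of (\ref{form}) and restrict it to the plane. The term with $d\lambda$ drops out, so the area $d\zeta \wedge dz$ is also multiplied by $\lambda ^{-1}$. Together with (\ref{ds}), this gives the four multipliers of $\mathcal{O}$ in $S$:
\begin{equation}
\lambda ^{-1},\quad \lambda ^{-1},\quad \mu _{1},\quad \mu _{2},\qquad \mu _{1}\mu _{2}=\lambda ^{-1}.
\end{equation}
As $\varepsilon \rightarrow 0$, $\mu _{1}$ and $\mu _{2}$ tend to the eigenvalues of $A^{k}$. There are two cases.

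(i) If $c$ is not hyperbolic, $\mu _{1}$ and $\mu _{2}$ are complex conjugate, with modulus $\lambda ^{-1/2}<1$. Then $\mathcal{O}$ is an attractor, and an open set of initial data in every shell is accelerated.

(ii) If $c$ is hyperbolic, exactly one multiplier lies outside the unit circle. The accelerated data contain a hypersurface in every shell. One parameter has to be tuned, as in the BSW effect.

In neither case is there a multiplier on the unit circle. So $\mathcal{O}$ persists, with its type and the signs of $\kappa$ and $V_{\phi }$, under all sufficiently $C^{2}$-small stationary perturbations. Since $Z$ is independent of $m$ and $E$, one neighbourhood of metrics serves for all particles.

Case (i) is typical for a thin ergoregion. Consider a smooth family of metrics in which a nondegenerate maximum $U_{0}$ of $U$ passes through zero. After rescaling distances from the maximum by $\sqrt{U_{0}}$, eq. (\ref{red}) tends to a harmonic oscillator as $U_{0}\rightarrow +0$. Let its frequencies satisfy $\nu _{1}<\nu _{2}\neq 2\nu _{1}$. The faster normal mode has the nonreal multipliers $\exp (\pm 2\pi i\nu _{1}/\nu _{2})$. It therefore continues to a nonhyperbolic orbit $c$ for small $U_{0}>0$.

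\subsection{Metrics without a horizon}

Let (\ref{ax}) be smooth on $\mathbb{R}\times \mathbb{R}^{3}$, with $N>0$. Let it approach the Minkowski metric as $O(1/r)$, with first derivatives $O(1/r^{2})$. If $g_{00}\geq 0$ somewhere, a large ball serves as $Q$ and the construction applies. If $g_{00}<0$ everywhere, then $N-|w|$ has a positive lower bound, also after a small perturbation. In that case (\ref{H}) gives $K\leq E/\inf (N-|w|)$.

Thus \emph{such a metric is a limit of accelerators if and only if $g_{00}\geq 0$ somewhere}. This completes the proof of (B). By (\ref{K}), the unperturbed metric is timelike geodesically complete. We see that its completeness is stable under small stationary perturbations exactly when $\partial _{t}$ is timelike everywhere.

\section{Particles coming from infinity}

\subsection{Injection by one decay}

Take a horizonless metric as in Sec.~VI~E, after the axially symmetric adjustments of Secs.~VI~A and B. Let $x_{\ast }$ be a point of $\gamma _{\phi _{\ast }}$, and fix an energy per unit mass $e>\sup N\geq 1$. On geodesics with this energy, $d^{2}(r^{2})/d\tau ^{2}=2(e^{2}-1)+O(1/r)$. So a particle that crosses a sufficiently large sphere inwards has come from infinity.

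By (\ref{H}), particles with $L=0$ have the same meridional paths as geodesics of the Riemannian metric $(e^{2}/N^{2}-1)h$ with zero angular momentum. A shortest path in this metric from $x_{\ast }$ to the sphere meets the sphere orthogonally, and hence has $L=0$. Reversing it and adjusting the initial azimuth, we obtain a timelike geodesic from infinity to $x_{\ast }$.

By continuous dependence, there is a neighbourhood of $x_{\ast }$ with the following property for all small $\varepsilon$. Each of its points is reached from infinity by a geodesic of the perturbed metric, with $K/m$ bounded uniformly. By stationarity, the time of arrival is arbitrary. Fix a small $\varepsilon >0$ for which $\mathcal{O}$ passes through this neighbourhood. An accelerated geodesic approaching $\mathcal{O}$ visits the neighbourhood in every late period.

Choose one visit, and let $p^{\mu }$ be the four-momentum there. Send a parent particle from infinity to this event, with four-velocity $u^{\mu }$ and mass $m_{0}>-2u_{\mu }p^{\mu }$. The vector $m_{0}u^{\mu }-p^{\mu }$ is timelike and future directed, because
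\begin{equation}
m_{0}^{2}+2m_{0}u_{\mu }p^{\mu }+m^{2}>0,\qquad m_{0}+u_{\mu }p^{\mu }>0.
\end{equation}
So the parent can decay into the accelerated particle and one other fragment. Send a second particle from infinity to meet the accelerated one $n$ periods later. By (\ref{exp}),
\begin{equation}
E_{c.m.}\sim \lambda ^{n/2}.
\end{equation}
The metric, the parent and the decay do not depend on $n$, and the energy of the second particle is bounded independently of $n$. This proves (C).

\subsection{An example of direct capture}

For some metrics of Sec.~V, even the decay is unnecessary. Take $N=1$, Euclidean $h$ and $w=W(r)\partial _{3}$. Let $W\geq 0$ be smooth, nonincreasing and compactly supported, with $W(r_{0})=1$ and $W^{\prime }(r_{0})=-\kappa <0$. The ergoregion is the ball $r\leq r_{0}$, and the rest point lies on the axis at $x^{3}=r_{0}$. Near it, the transverse components $(x_{\perp },V_{\perp })$ are coordinates on $Z$. Linearization of (\ref{sys}) gives
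\begin{equation}
\ddot{x}_{\perp }+\kappa \dot{x}_{\perp }+\frac{\kappa }{r_{0}}x_{\perp }=0,
\end{equation}
so the rest point is an attractor.

Let a particle with $E>m$ come in along the axis from $x^{3}=+\infty$. Then $E=K(1-W|V|)$ and $\dot{x}^{3}=W-|V|$. At a turning point we would have $E=m^{2}/K\leq m$, which is impossible. So $|V|>W$, and $x^{3}$ decreases while remaining above $r_{0}$. It cannot converge to a point with $W<1$, since $K$ would stay bounded and the limit would be a turning point. Hence $x^{3}\rightarrow r_{0}$, $|V|\rightarrow 1$ and $K\rightarrow \infty$.

The basin of an attractor is open, so all nearby incoming trajectories are accelerated too. Thus, for every $E>m$, the cross section for unbounded acceleration is positive.

\section{Application to the Kerr metric}

For rays in the Kerr metric, $\mathcal{C}=p_{\theta }^{2}+L^{2}/\sin ^{2}\theta >0$ is conserved. Let a prime denote $r^{2}+a^{2}\cos ^{2}\theta$ times the derivative with respect to the affine parameter. Then $r^{\prime 2}=a^{2}L^{2}-\mathcal{C}(r^{2}-2Mr+a^{2})$ and $\theta ^{\prime }=p_{\theta }$, and the equations of motion are
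\begin{equation}
r^{\prime \prime }=-\mathcal{C}\,(r-M),\qquad (\cos \theta )^{\prime \prime }=-\mathcal{C}\cos \theta .  \label{kerr}
\end{equation}

For $a\leq M$ we have $r>M$ outside the horizon, so no ray stays in a compact part of the exterior. This is a known property of the Kerr metric \cite{ik}. Hence (\ref{nogo}) holds on every such part, and sufficiently small stationary perturbations cannot accelerate particles there. Dirty black holes can behave differently. Some black holes with scalar hair have an additional toroidal ergoregion detached from the horizon \cite{hr}, and (B) applies to any such configuration.

For $a>M$, eq. (\ref{kerr}) has the solution $r=M$, $\mathcal{C}=a^{2}L^{2}/(a^{2}-M^{2})$, with oscillating $\theta$. Both oscillators in (\ref{kerr}) have the same frequency. So all neighbouring meridional orbits close, $A=1$, and case (i) applies. Thus every Kerr metric with $a>M$ admits an arbitrarily small perturbation near $r=M$ that accelerates an open set of particles. In contrast to \cite{pj}, the limit $a\rightarrow M$ is not required.

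\section{Kinematic interpretation}

Eq. (\ref{H}) can be written as
\begin{equation}
E=K\,(N+w\cdot V).
\end{equation}
At fixed $E$, the local energy can diverge only if the bracket tends to zero. This is possible only where $|w|\geq N$. In \cite{z}, this property of the ergosphere makes states of large $K$ available, but conservation of $L$ prevents a particle from moving between them.

A weak static ripple in the metric exerts a torque proportional to $K$ while leaving $E$ unchanged. On a closed ray the particle meets the ripple at the same phase in every period, so the gains multiply. This phase is stable. By (\ref{circ}) and (\ref{lam}), neighbouring azimuths approach each other by the same factor by which $|L|$ grows. The mass and the Killing energy disturb the resonance only through $m^{2}/K^{2}$ and $E/K$. Both decay as the particle accelerates, which is why the growth does not saturate.

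\section{Conclusion}

We have shown that the unbounded momentum needed for the effect of \cite{gp,z} can be generated by free motion from finite data. A regular compact ergoregion with $\chi \neq 0$ does this as it stands. A compact axially symmetric one does it after an arbitrarily small stationary perturbation, at the rate (\ref{rate}). In both cases $E_{c.m.}$ grows exponentially with the waiting time, in a region where the lapse is bounded away from zero. Trapping of a ray of zero energy is necessary for the effect.

These results concern test particles, and backreaction must eventually limit the growth. The perturbations in (B) change the stress-energy tensor by an arbitrarily small amount, but we do not claim that they solve the equations of a prescribed matter model. Two cases are left open: ergoregions with $\chi =0$ that are far from axial symmetry, and ergoregions adjoining a horizon that trap rays but have no periodic meridional orbit, if such exist.

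\end{document}
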